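\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\CPIC}{\mathrm{C}_{\mathrm{PIC}}}
\newcommand{\Ctwo}{\mathrm{C}_{\mathrm{Ric}_2}}
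\newcommand{\Cscal}{\mathrm{C}_{\mathrm{scal}}}

\begin{document}

\title{Weak stability of Ricci flow with almost WPIC curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete Ricci flow with $|\Rm|\le\alpha t^{-1}$ is stable under small $L^\infty$ perturbations of its initial metric whenever its isotropic curvature is bounded from below. In dimension three, a lower bound on the scalar curvature is enough. No non-collapsing is assumed, and the stability constant is linear in $\alpha$, which is optimal. This strengthens a theorem of Chan, Lavoyer and Lee. It follows that asymptotically conical WPIC expanders are strictly stable. We also construct an unstable expander with positive scalar curvature, which shows that a scalar curvature bound is not enough in any dimension $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

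Let $\wt g(t)$ be a solution of the Ricci flow $\partial_t\wt g=-2\Ric(\wt g)$ on a manifold $M^n$. A second flow is compared with $\wt g(t)$ most conveniently in DeTurck's gauge, where it solves the strictly parabolic system
\begin{equation}\label{eqn:RDF}
\left\{
\begin{aligned}
\partial_tg&=-2\Ric(g)+\mathcal L_Wg,\\
W^k&=g^{ij}\big(\Gamma_{ij}^k(g)-\Gamma_{ij}^k(\wt g)\big).
\end{aligned}
\right.
\end{equation}
The flow $\wt g(t)$ is called weakly stable if solutions of \eqref{eqn:RDF} which start $L^\infty$-close to it remain so. For backgrounds of bounded geometry, this theory goes back to Simon \cite{Simon2002}, Koch--Lamm \cite{KochLamm} and Burkhardt-Guim \cite{BG}.

Flows which smooth out singular spaces usually satisfy only $|\Rm|\le\alpha t^{-1}$, and then a lower curvature bound enters. Deruelle--Lamm \cite{DL} treated conical expanders with positive curvature operator. Chan--Lai--Lee \cite{CLaiL} treated general flows with $\inj\ge\sqrt{t/\alpha}$ and curvature operator bounded from below. Recently Chan--Lavoyer--Lee \cite{CLL} relaxed the last condition to a PIC1 lower bound. They remark that their method needs only a lower bound on $R_{1212}+R_{1313}$. The proofs in \cite{CLaiL,CLL} rest on Gaussian heat kernel bounds and volume comparison, so they use both non-collapsing and a Ricci lower bound. The purpose of this paper is to dispense with both.

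We begin with the curvature conditions. Let $\mathcal C_B$ be the space of algebraic curvature tensors on $\R^n$. Sectional curvatures are $R_{ijij}$, and $\Id$ is the tensor of constant curvature one.

\begin{defn}
For $n\ge4$, the cone $\CPIC$ of tensors with nonnegative isotropic curvature \cite{MM} consists of those $R\in\mathcal C_B$ with
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\ge0
\]
in every orthonormal frame. We call such tensors WPIC. The cone $\Ctwo$ is defined by $R_{1212}+R_{1313}\ge0$ in every orthonormal frame, and $\Cscal$ by $\scal(R)\ge0$. The \emph{admissible cones} are $\CPIC$ and $\Ctwo$ for $n\ge4$, and $\Cscal$ for $n=3$.
\end{defn}

The PIC1 cone is contained in $\CPIC$ for $n\ge4$ and in $\Cscal$ for $n=3$. These two cones give no lower bound on the Ricci curvature. As in \cite{CLL}, a solution $g(t)$ has \emph{initial data} $g_0$ if $g(t)\to g_0$ in $L^p_{\loc}$ as $t\downarrow0$ for all $p<\infty$. Our main result is the following.

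\begin{thm}\label{thm:main}
Let $n\ge3$, $\alpha>0$, and let $\Cone$ be an admissible cone. There are constants $\bar\e_0(n,\alpha)>0$, $\wt T(n,\alpha)\in(0,1]$ and
\[
\Lambda=C_n(1+\alpha)
\]
for which the following holds. Let $\wt g(t)$ be a smooth complete Ricci flow on $M\times[0,T]$, with $\wt g_0=\wt g(0)$, such that
\begin{equation}\label{eqn:hyp}
|\Rm(\wt g(t))|\le\alpha t^{-1},\qquad \Rm(\wt g(t))+\kappa\,\Id\in\Cone,
\end{equation}
where $\kappa\ge0$ and $\kappa T\le\wt T$. Every measurable metric $g_0$ with $\|g_0-\wt g_0\|_{L^\infty}<\bar\e_0$ is the initial data of a smooth complete solution $g(t)$ of \eqref{eqn:RDF} on $M\times(0,T]$ such that
\begin{enumerate}
\item[(a)] $\|g(t)-\wt g(t)\|_{L^\infty(\wt g(t))}\le\Lambda\|g_0-\wt g_0\|_{L^\infty(\wt g_0)}$ for all $t$;
\item[(b)] $g(t)\to g_0$ in $C^0_{\loc}$ on every open set where $g_0$ is continuous.
\end{enumerate}
Moreover, any two solutions $g(t),\hat g(t)$ which stay within $\Lambda\bar\e_0$ of $\wt g(t)$, and have initial data $g_0,\hat g_0$, satisfy
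\begin{equation}\label{eqn:Lip}
\sup_{0<t\le T}\|g(t)-\hat g(t)\|_{L^\infty(\wt g(t))}\le\Lambda\|g_0-\hat g_0\|_{L^\infty(\wt g_0)}.
\end{equation}
If only $\kappa T\le1$ is assumed, the same holds with a larger $\Lambda(n,\alpha)$ and a smaller $\bar\e_0(n,\alpha)$.
\end{thm}

The last sentence, with $\kappa=1$, contains \cite[Theorem 1.1]{CLL}. When $\kappa=0$, the time $T$ is arbitrary. The shrinking sphere shows that linear growth of $\Lambda$ in $\alpha$ cannot be improved, see Remark~\ref{rem:sharp}.

Recall that an expander is a complete $(M,g,f)$ with $\Ric+\epsilon g=\nabla^2f$ for some $\epsilon>0$. It is called stable, respectively strictly stable, if the $L^2(e^fd\mathrm{vol})$-spectrum of
\[
L_f=\Delta+\nabla_{\nabla f}+2\Rm
\]
lies in $(-\infty,0]$, respectively $(-\infty,0)$. WPIC1 expanders are strictly stable by \cite{CLL}. Deruelle--Ozuch--Schulze \cite[Question 1.1]{DOS} asked about WPIC expanders. We answer their question for bounded curvature.

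\begin{cor}\label{cor:expander}
A WPIC expander of dimension $n\ge4$ with bounded curvature is stable, and $L_f$ has trivial kernel in $L^2(e^fd\mathrm{vol})$. If it is asymptotically conical, then it is strictly stable.
\end{cor}

One may ask whether the three-dimensional form of Theorem~\ref{thm:main} holds in all dimensions. It does not.

\begin{thm}\label{thm:counter}
There is an unstable expander on $\R^2\times\mathbb S^2$ with positive scalar curvature, bounded curvature and positive injectivity radius. Consequently, for each $n\ge4$, conclusion (a) of Theorem~\ref{thm:main} is false for $\Cone=\Cscal$, whatever the constants, even if $\inj(\wt g(t))\ge\sqrt{t/\alpha}$ is also assumed.
\end{thm}

An unstable four-dimensional expander is given in \cite{DOS}, where the existence of one with positive scalar curvature is left open. We do not know whether a Ricci lower bound alone gives weak stability for $n\ge4$.

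The proof of Theorem~\ref{thm:main} starts from the fact that $\wt g+2t\Ric$ solves the linearized equation. The Ricci tensor was used as a barrier under nonnegative sectional curvature by Brendle \cite{Brendle13} and Chodosh \cite{Chodosh}. The scalar curvature was used in dimension three by Anderson--Chow \cite{AC}. We order symmetric tensors by a cone which every WPIC curvature tensor preserves when $n\ge7$. For $n=4,5,6$ the natural cones are not preserved, and we pay for the defect with a pinching estimate. These estimates are proved directly, and do not use the pinching cones of \cite{BT}. The nonlinear argument follows the scheme of \cite{KochLamm,CLaiL}, with Perelman's entropy estimate in place of Gaussian bounds.

Throughout, $C_n$ denotes constants depending only on $n$. From Section~\ref{sec:estimates} on, norms, curvatures, derivatives and measures are those of $\wt g(t)$ unless stated otherwise.

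\section{An algebraic estimate under WPIC}\label{sec:algebra}

In this section $g$ is the inner product of $\R^n$, all frames are orthonormal, and $\Cone$ is an admissible cone. For $R\in\mathcal C_B$ and a symmetric $2$-tensor $h$, we write $\sigma=\scal(R)$, $\Ric=\Ric(R)=(R_{ij})$, $K_{ij}=R_{ijij}$, and
\begin{gather*}
R(h)_{ij}=\sum_{k,l}R_{ikjl}h_{kl},\\
Q(R)_{ijkl}=\sum_{a,b}\Big(\tfrac12R_{ijab}R_{klab}+R_{iakb}R_{jalb}-R_{ialb}R_{jakb}\Big).
\end{gather*}
Recall that $\Ric(Q(R))=R(\Ric)$ and $\scal(Q(R))=|\Ric|^2$, see \cite{Brendle10}.

If $n\ge4$ and $R\in\Cone$, then in every frame
\begin{equation}\label{eqn:cycle}
K_{13}+K_{14}+K_{23}+K_{24}\ge0.
\end{equation}
Averaging gives $\sigma\ge0$ and $2K_{12}\le R_{11}+R_{22}$. Since sectional curvatures sum to Ricci curvatures, we obtain
\begin{equation}\label{eqn:RmRic}
|R|\le C_n|\Ric|\qquad\text{for }R\in\Cone.
\end{equation}
This is also true for $n=3$.

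We study the system
\begin{equation}\label{eqn:ODE}
\dot R=R+Q(R),\qquad \dot h=R(h).
\end{equation}
A dot over a convex or concave function denotes its forward derivative along \eqref{eqn:ODE}. We have $\dot\sigma=\sigma+|\Ric|^2$. For $\sigma>0$ we set
\[
\omega=\dot\sigma/\sqrt\sigma\ge\max\{\sqrt\sigma,\,2|\Ric|\}.
\]
Since $R(g)=\Ric$, both tensors
\[
k^\pm=g+\Ric\pm h
\]
satisfy $\dot k=R(k)$.

\begin{prop}\label{prop:barrier}
There are $\eta_0(n)>0$, an open convex set $U\subset\{(R,h):\sigma>0\}$ and a convex function $F:U\to\R$, both $O(n)$-invariant, with the following properties for $R\in\Cone$ with $\sigma>0$.
\begin{enumerate}
\item[(i)] If $|R|,|h|\le\eta_0$, then $(R,h)\in U$ and $F<0$.
\item[(ii)] If $F\le0$, then $|h|\le C_n(1+|R|)$. For each $A>0$, the set
\[
\{R\in\Cone,\ F\le0,\ |R|\le A,\ \sigma\ge A^{-1}\}
\]
is compact.
\item[(iii)] For each $A>0$ there is $c(n,A)>0$ such that, if $F=0$ and $|R|\le A$, then the one-sided derivative of $F$ in the direction $(\dot R+e_1,\dot h+e_2)$ is negative whenever $|e_1|\le c\,\dot\sigma$ and $|e_2|\le c\,\omega$.
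\end{enumerate}
\end{prop}

In each case $F$ will be the maximum of at most four convex functions $F_j$. Except for WPIC in dimension four, $U=\{\sigma>0\}$. Near the points in (iii), the $F_j$ will be Lipschitz with constant $C(n,A)\sigma^{-1/2}$ in $R$ and $C(n,A)$ in $h$. Hence (iii) follows once we show that
\begin{equation}\label{eqn:goal}
\dot F_j\le-c(n,A)\,\omega\qquad\text{whenever }F_j=F=0.
\end{equation}
Where $\sigma$ is bounded away from zero, it is enough to show $\dot F_j\le-c(n,A)$.

\subsection{A cone of symmetric tensors}\label{subsec:cone}

Let $n\ge5$ and $m=n-2$. Consider the vectors
\[
v^{\mathrm I}=(1,1,0,\dots,0),\quad v^{\mathrm{II}}=(-1,1,\dots,1),\quad v^{\mathrm{III}}=(-1,\tfrac m2,1,\dots,1).
\]
A frame and one of these vectors $v$ define a functional
\[
\ell(k)=\frac{\sum_iv_ik_{ii}}{\sum_iv_i},
\]
which we call of type I, II or III. Note that $\ell(g)=1$. Let $\mathcal K$ be the convex cone on which all these functionals are nonnegative. If $k\in\mathcal K$ and $\ell(k)=0$, then $\ell$ minimizes over its $O(n)$-orbit. So $\ell$ commutes with $k$, and its frame can be chosen to diagonalize $k$.

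Given a frame, let $x=K_{12}$. Let $y_1$, $y_2$, $z$ be the means of $K_{1i}$, $K_{2i}$, $K_{ij}$ over distinct $i,j\ge3$, and put $y=y_1+y_2$. Averaging \eqref{eqn:cycle} gives
\begin{equation}\label{eqn:xyz}
s:=x+y+z\ge0,\qquad y\ge0,\qquad y_1+z,\ y_2+z\ge0,\qquad z\ge0\ \text{ if }n\ge6.
\end{equation}
We define
\[
W=W(R)=\Big(1+\frac{m^2}4\Big)x+\frac{m(m-2)}2\,y+m(m-1)z.
\]
If $n\ge7$, then $1+m^2/4\le m(m-2)/2$, so \eqref{eqn:xyz} gives $W\ge0$.

\begin{lma}\label{lma:cone}
Let $R\in\CPIC$ and $k\in\mathcal K$. Suppose $\ell(k)=0$, where the frame of $\ell$ diagonalizes $k$. If $\ell$ has type I or II, then $\ell(R(k))\ge0$. If $\ell$ has type III, then $\ell(R(k))\ge bW$ for some $b$ with
\[
0\le b\le\min\Big\{\frac4{n^2}\,\ell'(k),\ \frac{\tr k}{(3m/2-1)^2}\Big\}.
\]
Here $\ell'$ is obtained from $\ell$ by interchanging $e_1$ and $e_2$.
\end{lma}

\begin{proof}
Fix $i\ne j$. By \eqref{eqn:cycle}, any two of the numbers $K_{il}+K_{jl}$, $l\ne i,j$, have nonnegative sum. Therefore
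\begin{equation}\label{eqn:polygon}
\sum_{l\ne i,j}c_l(K_{il}+K_{jl})\ge0\qquad\text{if } c_l\ge0 \text{ and } 2\max_l c_l\le\sum_l c_l.
\end{equation}
Let $\lambda\in\R^n$ be the diagonal of $k$ and let $K=(K_{ij})$. Then $\sum_iv_iR(k)_{ii}=v^TK\lambda$.

For type I we have $\lambda_1+\lambda_2=0$, so $v^TK\lambda=\sum_{l\ge3}\lambda_l(K_{1l}+K_{2l})$. The type I inequalities give $\lambda_l\ge0$ for $l\ge3$. The type II inequalities give $2\lambda_l\le\sum_{j\ge3}\lambda_j$. So \eqref{eqn:polygon} applies.

For types II and III, and any $j$ with $v_j=1$, \eqref{eqn:polygon} gives
\[
v^TK(e_1+e_j)=\sum_{l\ne1,j}v_l(K_{1l}+K_{jl})\ge0.
\]
In type II we have $\lambda_1=\sum_{j\ge2}\lambda_j$, and the type III inequalities then give $\lambda_j\ge0$ for $j\ge2$. Thus $\lambda=\sum_{j\ge2}\lambda_j(e_1+e_j)$, and the claim follows.

In type III, the type II inequality gives $a:=-\lambda_2\ge0$. The type I inequalities give $\lambda_j\ge a$ for $j\ge3$. We have
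\[
\lambda=av'+\sum_{j\ge3}(\lambda_j-a)(e_1+e_j),\qquad v'=(\tfrac m2,-1,1,\dots,1),
\]
and $v^TKv'=W$. Take $b=a/(3m/2-1)$. The bounds on $b$ follow by pairing this decomposition with $v'$ and with $(1,\dots,1)$, since $|v'|^2=n^2/4$.
\end{proof}

Let $p(R,h)$ be the minimum of $\ell(k^\pm)$ over all $\ell$ and both signs. This function is concave, and $k^\pm-pg\in\mathcal K$. Its derivative is attained at some minimizing pair $(\ell,k)$, where $k=k^+$ or $k^-$. Thus
\begin{equation}\label{eqn:pdot}
\dot p=p\,\ell(\Ric)+\ell\big(R(k-pg)\big).
\end{equation}
If $p\ge0$, the type I inequalities give $|h_{ii}+h_{jj}|\le2+R_{ii}+R_{jj}$ for $i\ne j$. Hence $|h|\le C_n(1+|R|)$.

\begin{proof}[Proof of Proposition~\ref{prop:barrier} for $\CPIC$ with $n\ge7$, and for $\Ctwo$]
Take $F=\psi-p$ with $\psi=\exp(-1-L\sqrt\sigma)$. Properties (i) and (ii) are clear. For $\CPIC$ and $n\ge7$, the last term of \eqref{eqn:pdot} is nonnegative by Lemma~\ref{lma:cone}. For $\Ctwo$, we define $\mathcal K$ and $p$ using type I alone. That term is then nonnegative for all $n\ge4$, because $K_{1l}+K_{2l}\ge0$.

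So $\dot p\ge-C_np\,\omega$ on $\{F=0\}$, while $\dot\psi=-\frac L2\psi\,\omega$. This proves \eqref{eqn:goal} for large $L(n)$.
\end{proof}

\subsection{Dimensions five and six}

Here $W$ can be negative. The next lemma shows that the flow quickly removes its negative part.

\begin{lma}\label{lma:pinch}
Let $n\in\{5,6\}$ and $R\in\CPIC$. Then $\ell(\Ric)\ge-\sigma/4$ for every $\ell$. If $W\le0$ in some frame, and $\ell$ is the type III functional of that frame, then
\[
\ell(\Ric)\ge-\frac\sigma{12},\qquad -W\le\frac{25}{16}\sigma,\qquad W(Q(R))\ge\frac17\Big(\sigma-\frac32W\Big)^2.
\]
\end{lma}

\begin{proof}
For type II, $(n-2)\ell(\Ric)$ is the scalar curvature of $R$ restricted to $e_1^\perp$. This is nonnegative by \eqref{eqn:cycle}.

For $n=6$ we have
\[
\sigma=2s+6y+10z,\qquad W=5s-y+7z.
\]
In type I, $\ell(\Ric)=s+y-z$. In type III, $5\ell(\Ric)=x+12(y_2+z)\ge-y-z$. The linear inequalities now follow from \eqref{eqn:xyz}.

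For $n=5$, put $r=y/2\ge0$ and $t=z+r\ge0$. Then
\[
\sigma=2s+4t+4r,\qquad 4W=13s+11t-25r.
\]
In type I, $\ell(\Ric)=s-t+2r$. In type III,
\[
\tfrac72\ell(\Ric)=\tfrac12x+\tfrac{15}2y_2+6z\ge\tfrac12s-2t+r.
\]
The linear inequalities follow again, because $W\le0$ implies $11t\le25r$.

It remains to estimate $W(Q(R))$. Write $\varrho=R_{11}+R_{22}=2x+my$. Then $W=\beta_1x-\beta_2\varrho+\sigma$, where $(\beta_1,\beta_2)=(\frac{17}4,\frac32)$ for $n=5$ and $(5,1)$ for $n=6$. For $i,j\ge3$, write
\[
R_{1i1j}=H_{ij}+D_{ij},\quad R_{2i2j}=H_{ij}-D_{ij},\quad R_{1i2j}=B_{ij}+J_{ij},\quad R_{ij}=P_{ij},
\]
with $J$ skew and $B$ symmetric. The Bianchi identity gives $R_{12ij}=2J_{ij}$. Summing over $i\ge3$, we have
\begin{align*}
Q(R)_{1212}&=x^2+\sum(R_{121i}^2+R_{212i}^2)+3|J|^2+|H|^2-|D|^2-|B|^2,\\
R(\Ric)_{11}+R(\Ric)_{22}&=x\varrho+2\sum(R_{121i}R_{2i}+R_{212i}R_{1i})+2\langle H,P\rangle,\\
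|\Ric|^2&=\tfrac12\varrho^2+2(\tr D)^2+2(\tr B)^2+2\sum(R_{1i}^2+R_{2i}^2)+|P|^2.
\end{align*}
Since $\beta_2^2\le2\beta_1$ and $\beta_1\le2m$, we deduce
\begin{equation}\label{eqn:WQ}
\begin{split}
W(Q(R))\ge{}&\beta_1x^2-\beta_2x\varrho+\tfrac12\varrho^2+(\beta_1-\beta_2^2)|H|^2+|P-\beta_2H|^2\\
&+\beta_1\big(3|J|^2-|\mathring D|^2-|\mathring B|^2\big).
\end{split}
\end{equation}
A ring denotes the traceless part. Note that $\tr H=my/2$ and $\tr P=\sigma-\varrho$.

Put $s_{ij}=x+H_{ii}+H_{jj}+K_{ij}$, whose mean over $i\ne j$ is $s$. We apply WPIC to $(e_1,e_i,e_2,\pm e_j)$ after rotating $e_1,e_2$ by an angle $\vartheta/2$. This gives, for all $\vartheta$,
\begin{equation}\label{eqn:PICrot}
s_{ij}\mp2J_{ij}\ge(D_{ii}-D_{jj}\pm2B_{ij})\cos\vartheta+(B_{ii}-B_{jj}\mp2D_{ij})\sin\vartheta.
\end{equation}

\emph{The case $n=6$.} By \eqref{eqn:PICrot}, $|D_{ii}-D_{jj}|\le s_{ij}$. In a frame diagonalizing $D$, this gives
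\[
4|\mathring D|^2=\sum_{i<j}(D_{ii}-D_{jj})^2\le(6s)^2.
\]
The same holds for $B$. Moreover, $W\le0$ implies $s\le y/5$. So \eqref{eqn:WQ} yields
\[
W(Q(R))\ge(5x^2+4xy+8y^2)+4y^2+y^2-90s^2\ge\tfrac{43}5y^2.
\]
This suffices, since $0\le\sigma-\frac32W\le\frac{15}2y$.

\emph{The case $n=5$.} Maximize \eqref{eqn:PICrot} in $\vartheta$, square, and average over the two signs. We get
\[
(D_{ii}-D_{jj})^2+4D_{ij}^2+(B_{ii}-B_{jj})^2+4B_{ij}^2\le s_{ij}^2+4J_{ij}^2.
\]
If $\{i,j,l\}=\{3,4,5\}$, then $s_{ij}=s+(\mathring H-\mathring P)_{ll}$. Averaging over rotations of $e_3,e_4,e_5$ therefore gives
\[
\tfrac45\big(|\mathring D|^2+|\mathring B|^2\big)\le s^2+\tfrac2{15}|\mathring H-\mathring P|^2+\tfrac23|J|^2.
\]
By Cauchy--Schwarz,
\[
2|\mathring H|^2+|\mathring P-\tfrac32\mathring H|^2\ge\tfrac89|\mathring H-\mathring P|^2,
\]
and $\frac89>\frac{17}4\cdot\frac16$. Hence \eqref{eqn:WQ} becomes
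\begin{align*}
W(Q(R))&\ge\tfrac{13}4x^2+3xr+6rz+12z^2+\tfrac{99}4r^2-\tfrac{85}{16}s^2\\
&=-\tfrac{33}{16}s^2+\tfrac{61}4t^2+31r^2-\tfrac{13}2st-\tfrac72sr-\tfrac{29}2tr.
\end{align*}
Also $0\le\sigma-\frac32W\le(107r-23s)/8$. Using $sW\le0$, and rounding the coefficients down, we find
\begin{align*}
W(Q(R))-\tfrac17(\sigma-\tfrac32W)^2&\ge W(Q(R))-\tfrac1{448}(107r-23s)^2+\tfrac32sW\\
&\ge1.6s^2+15t^2+5.4r^2-2.4st-1.9sr-14.5tr.
\end{align*}
The right side is nonnegative, because
\[
2.4st\le0.8s^2+1.8t^2,\qquad 1.9sr\le0.8s^2+1.4r^2,\qquad 14.5tr\le13.2t^2+4r^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier} for $\CPIC$ with $n=5,6$]
Let $N$ be the maximum of $(-W)_+$ over all frames. It is convex in $R$. By Lemma~\ref{lma:pinch},
\begin{equation}\label{eqn:N56}
N\le\tfrac{25}{16}\sigma,\qquad \dot N\le N-\tfrac17(\sigma+\tfrac32N)^2\quad\text{if }N>0.
\end{equation}
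Let $\nu(\sigma)=\frac85\sigma e^{-5\sigma/6}$ for $\sigma\le\frac65$, and continue $\nu$ as a constant. Then $\nu$ is concave, $C^1$, nondecreasing, and less than $\frac57$. For a small $\eta>0$, set
\[
\psi=\exp\big(-\tfrac14\sigma-\eta-\eta\sqrt\sigma\big),\qquad F=\max\big\{N-\nu,\ \psi-p,\ \tfrac12N-p\big\}.
\]
Property (i) holds because $\nu'(0)>\frac{25}{16}$ and $\psi\le e^{-\eta}$. Property (ii) is clear.

To prove \eqref{eqn:goal}, note that
\[
\Phi:=(1-p)g+\Ric=\tfrac12(k^+-pg)+\tfrac12(k^--pg)\in\mathcal K.
\]
Lemma~\ref{lma:cone} and \eqref{eqn:pdot} give two alternatives. Either $\dot p\ge p\,\ell(\Ric)$, or $\ell$ has type III, $W<0$ in its frame, and
\begin{equation}\label{eqn:p56}
\dot p\ge p\,\ell(\Ric)-N\min\Big\{\frac8{n^2}\ell'(\Phi),\ \frac{5+\sigma}6\Big\}.
\end{equation}

\emph{Case 1: $N=\nu$.} By \eqref{eqn:N56}, $\sigma$ is bounded away from zero and $\dot N\le N(1-\frac67\sigma)$. On the other hand, $\dot\nu\ge\nu(1-\frac56\sigma)$. So $\dot N-\dot\nu\le-N\sigma/42$.

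\emph{Case 2: $p=\psi$.} Let $E=\Ric-\frac\sigma ng$. Then
\[
-\dot\psi/\psi=\tfrac14\big(\sigma+\tfrac1n\sigma^2+|E|^2\big)+\tfrac\eta2\omega.
\]
In the first alternative, $\ell(\Ric)\ge-\sigma/4$ gives $\dot p-\dot\psi\ge\frac\eta2\psi\omega$.

In the second alternative, put
\[
w=\frac{8N}{25\psi}\le\min\Big\{\frac\sigma{2\psi},\ \frac8{35\psi},\ \frac{16}{25}\Big\}.
\]
For small $\eta$, we claim that
\begin{equation}\label{eqn:w}
w\le\tfrac14+\tfrac1{10}\sigma,\qquad w^2\le\tfrac3{20}\sigma.
\end{equation}
For $\sigma\ge4$, both follow from $w\le\frac{16}{25}$. For $\sigma\le4$, we have $\psi^{-1}\le e^{3\eta}e^{\sigma/4}$, and it suffices to note three inequalities:
\begin{gather*}
\tfrac8{35}e^{\sigma/4}<\tfrac14+\tfrac\sigma{10}\ \text{ on }[0,4],\qquad
\tfrac\sigma4e^{\sigma/2}<\tfrac3{20}\ \text{ on }[0,0.46],\\
\big(\tfrac8{35}\big)^2\sigma^{-1}e^{\sigma/2}<\tfrac3{20}\ \text{ on }[0.46,4].
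\end{gather*}
By convexity, each needs checking only at the endpoints. This proves \eqref{eqn:w}.

Next, $|\ell'(E)|\le|E|/\sqrt3$, so
\[
\ell'(\Phi)\le\big(\tfrac14+\tfrac1n\big)\sigma+\eta(1+\sqrt\sigma)+|E|/\sqrt3.
\]
We also have $w(1+\sqrt\sigma)\le C\sigma$ for a universal $C$. Combine \eqref{eqn:p56} with $\ell(\Ric)\ge-\sigma/12$, minimize in $|E|$, and use \eqref{eqn:w}:
\begin{align*}
\frac{\dot p-\dot\psi}\psi&\ge\frac\eta2\omega+\frac\sigma6+\frac{\sigma^2}{4n}-\frac5n\cdot\frac9{20}w\sigma-\frac{w^2}3-C\eta\sigma\\
&\ge\frac\eta2\omega+\Big(\frac16-\frac9{80}-\frac1{20}-C\eta\Big)\sigma.
\end{align*}
The last bracket equals $\frac1{240}-C\eta$, which is positive for small $\eta$.

\emph{Case 3: $p=N/2$.} Then $\psi\le\frac5{14}<e^{-1}$, so $\sigma\ge4$ for small $\eta$. Since $\Phi\in\mathcal K$, we have $\ell(\Ric)\ge-1$. By \eqref{eqn:N56}, \eqref{eqn:p56} and $N\le\frac57$,
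\[
\frac{\dot p}p-\frac{\dot N}N\ge\frac15\Big(\sigma+\frac{15}{14}\Big)^2-2-\frac{5+\sigma}3\ge\frac1{10}.
\]
This proves \eqref{eqn:goal} in all three cases.
\end{proof}

\subsection{Dimensions three and four}

In dimension three we use the inequality of Anderson--Chow \cite{AC}: for all $R$ and $h$,
\begin{equation}\label{eqn:AC}
\sigma\,\langle R(h),h\rangle\le|\Ric|^2|h|^2.
\end{equation}

In dimension four, the map $\hat h=\frac12(\tr h)g-h$ is an isometry fixing $g$. Set
\[
\Gamma=\widehat{\Ric},\qquad S=\tfrac14\sigma=\tfrac14\tr\Gamma,\qquad X_{ij}=\tfrac12(K_{ij}+K_{kl}),
\]
where $\{i,j,k,l\}=\{1,2,3,4\}$. Then $X_{12}+X_{13}+X_{14}=S$. By \eqref{eqn:cycle}, the sum of any two of these terms is nonnegative. If $\hat h$ is diagonal with entries $\lambda_i$, then
\begin{equation}\label{eqn:hat}
\widehat{R(h)}_{ii}=\Gamma_{ii}\lambda_i+\sum_{j\ne i}X_{ij}(\lambda_j-\lambda_i).
\end{equation}
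To verify this, test it on $\hat h=g$ and on $\hat h=e_j\otimes e_j$ for $j\ne i$. The form $\sum_{i<j}X_{ij}(\lambda_i-\lambda_j)^2$ is the sum of $\frac12(X_{13}+X_{14})(\lambda_1+\lambda_2-\lambda_3-\lambda_4)^2$ and two similar terms. Hence
\begin{equation}\label{eqn:4quad}
\langle R(h),h\rangle\le\sum_i\Gamma_{ii}\lambda_i^2.
\end{equation}

\begin{lma}\label{lma:norm}
Let $n\in\{3,4\}$. There is $L>0$ such that, for all small $\eta>0$, the concave function
\[
\rho=\sigma+\eta\big(2-e^{-L\sqrt\sigma}\big)
\]
has the following property. Suppose $R\in\Cone$, $\sigma>0$ and $|h|=\rho$. If $n=4$, suppose also that $\hat k^\pm$ are positive definite. Then the derivative of $|h|-\rho$ is at most $-\frac14\eta Le^{-L\sqrt\sigma}\omega$.
\end{lma}

\begin{proof}
The derivative of $|h|$ is $\mu\rho$, where $\mu=\langle R(h),h\rangle/|h|^2$. By \eqref{eqn:RmRic}, $\mu\le C_0|\Ric|$ for some $C_0\ge1$. Take $L=4eC_0$. We have
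\[
\dot\rho=\dot\sigma+\tfrac12\eta Le^{-L\sqrt\sigma}\omega.
\]
If $\sigma\le L^{-2}$, then
\[
\mu\rho\le|\Ric|^2+\tfrac14C_0^2\sigma^2+\eta C_0\omega\le\dot\sigma+\tfrac14\eta Le^{-L\sqrt\sigma}\omega.
\]
If $\sigma\ge L^{-2}$, it suffices to show $\mu\rho\le\dot\sigma$.

Let $n=3$. If $2\eta\mu\le\sigma$, the claim follows from \eqref{eqn:AC}. Otherwise $\rho\le2\sigma<4\eta\mu$, and $\mu\rho\le4\eta C_0^2|\Ric|^2\le\dot\sigma$.

Let $n=4$. We have $|\lambda_i|\le\min\{\rho,1+\Gamma_{ii}\}$. Considering $\Gamma_{ii}\le1$ and $\Gamma_{ii}>1$ separately gives
\[
\Gamma_{ii}\lambda_i^2\le\rho\,\Gamma_{ii}^2+\lambda_i^2-\rho\min\{\Gamma_{ii}^2,1\}.
\]
Some $\Gamma_{ii}$ is at least $\sigma/4$. So \eqref{eqn:4quad} gives $\mu\rho\le|\Ric|^2+\rho-L^{-4}/16\le\dot\sigma$ for small $\eta$.
\end{proof}

For $n=3$, Proposition~\ref{prop:barrier} follows with $F=|h|-\rho$. One case remains.

\begin{proof}[Proof of Proposition~\ref{prop:barrier} for $\CPIC$ with $n=4$]
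Let $a_1\le a_2\le a_3$ be the eigenvalues of the diagonal block of $R$ on $\Lambda^+$ or on $\Lambda^-$. Their sum is $S$. By \cite{Ham86,Ham97}, WPIC means $a_1+a_2\ge0$ for both blocks, and $\dot a_1\ge a_1+a_1^2+2a_2a_3$. Let $N$ be the larger of the two numbers $(-a_1)_+$. If $a_1=-N<0$, then $a_2,a_3\ge N$ and $a_2+a_3=S+N$, so $a_2a_3\ge NS$. Thus $N$ is convex, and
\begin{equation}\label{eqn:N4}
N\le S,\qquad X_{ij}\ge-N,\qquad \dot N\le N(1-N-2S)\quad\text{if }N>0.
\end{equation}

Let $U=\{\sigma>0,\ \hat k^\pm>0\}$. If a tensor $k$ has eigenvalues $0<k_1\le\dots\le k_4$, then $\sqrt{k_1k_2}$ is the minimum of $\frac12(\tau k_{11}+\tau^{-1}k_{22})$ over all frames and all $\tau>0$. It is therefore concave. Let $p$ now denote the smaller of its values on $\hat k^+$ and $\hat k^-$.

The derivative of $p$ is attained for one of these two tensors, say $k$, in a frame which diagonalizes it. Put
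\[
u=(k_2-k_1)^2,\qquad v=k_2k_3+k_1k_4-2k_1k_2\ge u,\qquad d=(k_2-k_1)(k_4-k_3)\ge0.
\]
By \eqref{eqn:hat},
\begin{align*}
2p\dot p&=(\Gamma_{11}+\Gamma_{22})p^2+X_{12}u+X_{13}v+X_{14}(v+d)\\
&=(\Gamma_{11}+\Gamma_{22})p^2+Su+(X_{13}+X_{14})(v-u)+X_{14}d.
\end{align*}
The last three terms add up to at least $Su-Nd$. Minimizing in $k_2-k_1$ gives
\begin{equation}\label{eqn:p4}
\frac{2\dot p}p\ge\Gamma_{11}+\Gamma_{22}-\frac{N^2(k_4-k_3)^2}{4Sp^2}.
\end{equation}

Let $\theta=1.001$ and $q=\sqrt S$. Let $\nu(S)=S/(1+2S)^2$ for $S\le\frac12$, and $\nu=\frac18$ for $S\ge\frac12$. This function is concave, $C^1$ and nondecreasing. With $\rho$ from Lemma~\ref{lma:norm}, set
\[
\psi=\frac1{\theta(1+\theta q)},\qquad F=\max\Big\{|h|-\rho,\ N-\theta\nu,\ \psi-p,\ \tfrac{16}5N-p\Big\}.
\]
Property (i) holds because $\theta>1$. For (ii), note that $p\ge\psi$ keeps $\hat k^\pm$ away from the boundary of the positive cone. Lemma~\ref{lma:norm} gives \eqref{eqn:goal} for $|h|-\rho$. We check the other three functions.

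\emph{Case 1: $N=\theta\nu$.} Since $N\le S$, the number $S$ is bounded away from zero. We have
\[
\nu(1-\nu-2S)\le\nu'S(1+S).
\]
Indeed, this reduces to $1-4S^2\le1$ for $S\le\frac12$, and it is clear otherwise. Since $\dot S\ge S(1+S)$, \eqref{eqn:N4} gives $\dot N-\theta\dot\nu\le-\theta(\theta-1)\nu^2$.

\emph{Case 2: $p=\psi$.} Write $\Gamma_{11}+\Gamma_{22}=2(S-y)$ and $\Gamma_{44}-\Gamma_{33}=2z$. Then
\[
\dot S=S+\tfrac14|\Gamma|^2\ge S+S^2+y^2+\tfrac12z^2,\qquad k_4-k_3\le2|z|+\sqrt2\rho.
\]
Moreover,
\[
-\frac{2\dot\psi}\psi=\Big(\frac1{q(1+q)}+\gamma\Big)\dot S,\qquad\gamma=\frac{\theta-1}{q(1+q)(1+\theta q)}.
\]
Put $w=N/p$. Using \eqref{eqn:p4} and minimizing in $y$, we get
\begin{equation}\label{eqn:case2}
\frac{2(\dot p-\dot\psi)}\psi\ge\gamma\dot S+\Big[\frac{2q^3}{1+q}+\frac{z^2}{2q(1+q)}\Big]-\frac{w^2}{q^2}\Big(|z|+\frac\rho{\sqrt2}\Big)^2.
\end{equation}
We also know that
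\begin{equation}\label{eqn:w4}
w\le\min\Big\{\tfrac5{16},\ \tfrac18\theta^3(1+q),\ \theta^2q^2(1+q)\Big\}.
\end{equation}

Fix $q_0\in(0,\frac14]$ with $\gamma\ge4$ for $q\le q_0$. Then take $\eta\le2(\theta-1)q_0^2$. For $q\le q_0$, the term subtracted in \eqref{eqn:case2} is at most $2q^2(2z^2+1)\le2\dot S\le\frac12\gamma\dot S$.

For $q\ge q_0$ we have $\rho\le4\theta q^2$. By Cauchy--Schwarz, the subtracted term is then at most $6\theta^2w^2(1+q)/q$ times the square bracket. Apply the three bounds in \eqref{eqn:w4} on $q\ge\frac32$, on $\frac14\le q\le\frac32$, and on $q\le\frac14$, respectively. In each range, this factor is at most $\frac{125}{128}\theta^8<1$.

For all $q$, then, the right side of \eqref{eqn:case2} is at least $\frac12\gamma\dot S\ge c(A)\omega$.

\emph{Case 3: $p=\frac{16}5N$.} For each of $\hat k^\pm$, any two diagonal entries add up to at least $2p$. Since $\hat k^++\hat k^-=2(g+\Gamma)$, it follows that
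\[
\Gamma_{11}+\Gamma_{22}\ge2p-2,\qquad k_4-k_3\le\tr k-4p\le8(S+1-p).
\]
By \eqref{eqn:N4} and \eqref{eqn:p4},
\[
\frac{2\dot p}p-\frac{2\dot N}N\ge4S-4+\frac{21}8p-\frac{25}{16}\frac{(S+1-p)^2}S.
\]
The right side increases in $S$ and in $p\in[0,1]$. It exceeds $\frac1{10}$ at the three points
\[
(S,p)=(2.2,\tfrac38),\quad(2.7,\tfrac14),\quad(4,0).
\]
Now $\psi\le p\le\frac25\theta$ forces $S\ge2.2$. It forces $S\ge2.7$ if $p\le\frac38$, and $S\ge4$ if $p\le\frac14$. So the right side always exceeds $\frac1{10}$. This completes the proof.
\end{proof}

\section{A-priori estimates in space-time}\label{sec:estimates}

In this section $\wt g(t)$ is a smooth complete Ricci flow on $M\times[0,T]$ satisfying \eqref{eqn:hyp}, with $\kappa T\le\wt T\le1$. Constants $C$ depend only on $n$ and $\alpha$. For $s>0$, the shifted flow $\wt g(s+\cdot)$ satisfies the same hypotheses. By Shi's estimates \cite{Shi}, its curvature and all derivatives of its curvature are bounded.

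Let $\nabla_t$ be the time derivative in Uhlenbeck's frames, so that
\[
\nabla_th_{ij}=\partial_th_{ij}+R_{ik}h_{kj}+R_{jk}h_{ki}.
\]
Then $(\nabla_t-\Delta)\Rm=2Q(\Rm)$. The linearization of \eqref{eqn:RDF} at $\wt g$ is the operator
\[
\mathcal Ph=(\nabla_t-\Delta)h-2\Rm(h).
\]

\subsection{The linearized equation}

\begin{prop}\label{prop:linear}
There is $\wt T(n,\alpha)>0$ for which the following holds. Suppose that $\Rm$, a symmetric $2$-tensor $h$, and all their derivatives are bounded on $M\times[0,T]$. If $|\mathcal Ph|\le b|\Rm|$ for a constant $b$, then
\[
|h|\le C_n(1+t|\Rm|)\big(\|h(0)\|_{L^\infty}+Cb\big).
\]
\end{prop}

\begin{proof}
By linearity, it is enough to prove $|h|\le C_n(1+t|\Rm|)$ when $|h(0)|\le\eta_0/2$ and $b=b(n,\alpha)$ is small. After increasing $\kappa$, we may assume $\kappa>0$. Put
\[
R=2t(\Rm+2\kappa\Id)\in\Cone,\qquad u=(R,h).
\]
Then $|R|\le A=C_n(1+\alpha)$ and $\sigma=\scal(R)\ge\kappa t$. In the notation of Section~\ref{sec:algebra},
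\[
t(\nabla_t-\Delta)u=(\dot R+e_1,\ \dot h+e_2),
\]
where
\[
e_1=Q(R-4\kappa t\Id)-Q(R),\qquad e_2=-4\kappa t\,\Id(h)+t\,\mathcal Ph.
\]
We have $\kappa t\le(\wt T\sigma)^{1/2}$. So \eqref{eqn:RmRic} and Proposition~\ref{prop:barrier}(ii) give
\[
|e_1|\le C\wt T^{1/2}\dot\sigma,\qquad |e_2|\le C(\wt T^{1/2}+b)\,\omega\qquad\text{wherever }F(u)\le0.
\]
Choose $\wt T$ and $b$ so small that these errors are allowed in Proposition~\ref{prop:barrier}(iii).

By (i), $\sup_MF(u)<0$ at every sufficiently small time $t_0>0$. By (ii), $u$ stays in a compact subset of $U$ for $t\ge t_0$ as long as $F(u)\le0$. Suppose that $\sup_MF(u)$ first vanishes at a time $t_1>t_0$.

Since the curvature is bounded, there is a smooth proper function $\phi\ge0$ on $M$ with bounded Laplacian on $[0,T]$. Let $(x_j,t_j)$ maximize $F(u)-\phi/j$ on $M\times[t_0,t_1]$. Then $F(u(x_j,t_j))\to0$, and $t_j>t_0$ for large $j$. Let $\xi_j$ be a subgradient of $F$ at $u(x_j,t_j)$. The affine function defined by $\xi_j$ lies below $F$, so
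\[
\xi_j\big((\nabla_t-\Delta)u\big)\ge-o(1)\qquad\text{at }(x_j,t_j).
\]
Pass to a limit of $u$, $e_1$, $e_2$ and $\xi_j$ in orthonormal frames. We obtain a point of $\{F=0\}$ and a subgradient $\xi$ there with $\xi(\dot R+e_1,\dot h+e_2)\ge0$. This contradicts (iii).

Thus $F(u)<0$ for all $t>0$, and (ii) gives the estimate.
\end{proof}

From now on, $\wt T$ is fixed as in Proposition~\ref{prop:linear}. For $0<s<t$, let $P_{t,s}$ and $P^0_{t,s}$ be the solution operators of $\mathcal P$ and $\nabla_t-\Delta$ on bounded symmetric tensors. Fix $(x,t)$ and a unit symmetric tensor $\xi$ at $x$. Define kernels $\gamma$ and $\zeta$ by
\[
\langle P_{t,s}h(x),\xi\rangle=\int_M\langle\gamma(\cdot,s),h\rangle,\qquad\langle P^0_{t,s}h(x),\xi\rangle=\int_M\langle\zeta(\cdot,s),h\rangle.
\]
Apply Proposition~\ref{prop:linear} to the shifted flows, with smooth compactly supported data and sources. By duality,
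\begin{equation}\label{eqn:dual}
\int_M|\gamma(\cdot,s)|\le\Lambda_0:=C_n(1+\alpha),\qquad\int_0^t\!\!\int_M|\gamma|\,|\Rm|\le C.
\end{equation}

\subsection{Coupling with the heat kernel}

Let $G=G(x,t;\cdot,\cdot)$ be the heat kernel of $\partial_t-\Delta$. It has unit mass and solves $(\partial_s+\Delta-\scal)G=0$. We use Perelman's estimate \cite{Perelman}, in the form
\begin{equation}\label{eqn:Perelman}
\int_M\Big(\frac{|\nabla G|^2}G+\scal\cdot G\Big)(\cdot,s)\le\frac n{2(t-s)}.
\end{equation}
It holds on complete flows whose curvature is bounded on $[s,t]$, see \cite[Proposition 5.13]{Bamler} and \cite[Section 3]{CMZ}.

\begin{lma}\label{lma:kernel}
We have $|\zeta|\le G$, and
\[
\int_0^t\!\!\int_MG|\Rm|\le C,\qquad\int_0^{t/2}\!\!\int_M\frac{|\nabla G|^2+|\nabla\zeta|^2}G\le C,\qquad\int_{t/2}^t\int_M|\nabla\zeta|\le C\sqrt t.
\]
Moreover, if uniformly bounded functions $u_s$ tend to zero in $L^1_{\loc}$ as $s\downarrow0$, then $\int_MG(\cdot,s)u_s\to0$.
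\end{lma}

\begin{proof}
We have $\scal\ge-C_n\kappa\ge-C_n/t$ and $(\partial_t-\Delta)\scal=2|\Ric|^2$. Hence
\[
2\int_s^t\!\!\int_MG|\Ric|^2=\scal(x,t)-\int_MG\scal(\cdot,s)\le C/t.
\]
By \eqref{eqn:RmRic}, $|\Rm|\le C_n(|\Ric|+\kappa)$. The first estimate follows from Cauchy--Schwarz.

Kato's inequality gives $|\zeta|\le G$. The tensor $\zeta$ solves the same backward equation as $G$, so
\[
(\partial_s+\Delta-\scal)\frac{|\zeta|^2}G=2G\,|\nabla(\zeta/G)|^2.
\]
Integrate against cut-off functions whose Laplacians tend to zero. Since $|\zeta|^2/G\le G$, we get
\[
\int_0^t\!\!\int_MG\,|\nabla(\zeta/G)|^2\le\tfrac12.
\]
By \eqref{eqn:Perelman}, $\int_M|\nabla G|^2/G\le C/(t-s)$. The second and third estimates now follow from $|\nabla\zeta|\le|\nabla G|+G|\nabla(\zeta/G)|$ and Cauchy--Schwarz.

For the last claim, recall that $\wt g$ is smooth up to time zero. Local parabolic estimates therefore bound $G$ on compact sets, uniformly for $s\le t/2$. It remains to rule out loss of mass at infinity. Let $d_s=d_{\wt g(s)}(x,\cdot)$. By \cite[Lemma 8.3]{Perelman}, for a suitable $C$ we have $d_s+C\sqrt s\ge d_0$, and $(\partial_s-\Delta)(d_s+C\sqrt s)\ge0$ weakly where $d_s\ge\sqrt s$. Take a nonincreasing cut-off $\varphi$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For large $L$,
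\[
(\partial_s-\Delta)\,\varphi\big((d_s+C\sqrt s)/L\big)\le CL^{-2}.
\]
Hence $G(\cdot,s)$ has mass at most $CtL^{-2}$ outside the compact set $\{d_0\le2L\}$.
\end{proof}

\begin{lma}\label{lma:trace}
Let $v(s)$ be uniformly bounded symmetric tensors with $v(s)\to v_0$ in $L^1_{\loc}$ as $s\downarrow0$. Then, for every $(x,t)$ with $t>0$,
\[
\limsup_{s\downarrow0}|P_{t,s}v(s)|(x)\le\Lambda_0\|v_0\|_{L^\infty}.
\]
\end{lma}

\begin{proof}
Write $v(s)=v_s'+v_s''$, with $|v_s'|\le\|v_0\|_{L^\infty}$ and $|v_s''|=(|v(s)|-\|v_0\|_{L^\infty})_+$. By \eqref{eqn:dual}, it suffices to show that $P_{t,s}v''_s(x)\to0$. Duhamel's formula gives
\[
\langle P_{t,s}v_s''(x),\xi\rangle=\langle P^0_{t,s}v_s''(x),\xi\rangle+2\int_s^t\!\!\int_M\big\langle\gamma(\cdot,r),\Rm(P^0_{r,s}v_s'')\big\rangle\,dr.
\]
The tensors $P^0_{r,s}v''_s$ are uniformly bounded. By Lemma~\ref{lma:kernel}, they tend to zero pointwise as $s\downarrow0$. We conclude by \eqref{eqn:dual} and dominated convergence.
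\end{proof}

\subsection{Estimates for metric perturbations}

Let $g=\wt g+h$ and $\hat g=\wt g+\hat h$ solve \eqref{eqn:RDF} on $M\times(0,T]$; from here on a hat only labels a second solution. Suppose that $|h|,|\hat h|\le\delta$, with $\delta$ small. Set
\[
v=g-\hat g,\qquad a=\sup_{M\times(0,T]}|v|.
\]
Shi's formula \cite{Shi} for \eqref{eqn:RDF} reads
\begin{equation}\label{eqn:h}
\mathcal Ph=\nabla_i\big((g^{ij}-\wt g^{ij})\nabla_jh\big)+\nabla h*\nabla h+\Rm*h*h.
\end{equation}
The coefficients of the contractions are smooth functions of $h$. Subtracting the two equations gives $\mathcal Pv=\operatorname{div}Y+Z$, where
\begin{equation}\label{eqn:YZ}
\begin{aligned}
|Y|&\le C\big(\delta|\nabla v|+a|\nabla\hat h|\big),\\
|Z|&\le C\big(|\nabla v|(|\nabla h|+|\nabla\hat h|)+a|\nabla\hat h|^2+\delta a|\Rm|\big).
\end{aligned}
\end{equation}

We also have the interior estimates
\begin{equation}\label{eqn:interior}
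|\nabla^jv|\le C(n,\alpha,j)\,a\,t^{-j/2},\qquad|\nabla^jh|+|\nabla^j\hat h|\le C(n,\alpha,j)\,\delta\,t^{-j/2}.
\end{equation}
These are local, and need no injectivity radius bound. Indeed, pull back by the exponential map of $\wt g(t)$ to a ball of radius $c(n,\alpha)\sqrt t$. After rescaling, the background has uniformly bounded geometry there during $[t/2,t]$. The local estimates of \cite{Shi,Simon2002} bound all derivatives of $h$ and $\hat h$; see also \cite[Lemma 4.7]{CLaiL}. Schauder estimates for the linear system solved by $v$ then give the first bound. The second is the special case in which one solution is $\wt g$.

\begin{prop}\label{prop:nonlinear}
If $\delta\le\delta_0(n,\alpha)$, then for all $0<s<t\le T$,
\[
|v(t)-P_{t,s}v(s)|\le C\delta a.
\]
\end{prop}

\begin{proof}
Fix $(x,t)$. Let $\|\cdot\|$ be the $L^2$ norm on $M\times[s,t/2]$ with weight $G$; it is zero if $s\ge t/2$. Integrate
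\[
(\partial_t-\Delta)|v|^2=-2|\nabla v|^2+4\langle\Rm(v),v\rangle+2\langle v,\operatorname{div}Y+Z\rangle
\]
against $G$. All derivatives are bounded on $[s,T]$, so we may integrate by parts. Lemma~\ref{lma:kernel} gives
\begin{equation}\label{eqn:energy}
2\|\nabla v\|^2\le Ca^2+C(\|\nabla v\|+a)\|Y\|+2a\int_s^{t/2}\!\!\int_MG|Z|.
\end{equation}

First take $\hat h=0$. Then \eqref{eqn:YZ} and \eqref{eqn:energy} give $\|\nabla h\|\le C\delta$ for small $\delta$. The same holds for $\hat h$. Returning to the general case, we obtain
\[
\|Y\|+\int_s^{t/2}\!\!\int_MG|Z|\le C\delta(\|\nabla v\|+a).
\]
So \eqref{eqn:energy} gives $\|\nabla v\|\le Ca$, and the left side above is at most $C\delta a$. On $[t/2,t]$, \eqref{eqn:interior} gives $\sqrt t\,|Y|+t|Z|\le C\delta a$.

Let $w$ be the bounded solution of $(\nabla_t-\Delta)w=\operatorname{div}Y+Z$ with $w(s)=0$. By Lemma~\ref{lma:kernel} and the bounds just proved,
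\[
\langle w(x,t),\xi\rangle\le\int_s^t\!\!\int_M\big(|\nabla\zeta||Y|+G|Z|\big)\le C\delta a.
\]
Since $(x,t)$ and $\xi$ are arbitrary, $|w|\le C\delta a$ on $M\times[s,T]$.

The tensor $z=v-P_{\cdot,s}v(s)-w$ vanishes at time $s$ and satisfies $\mathcal Pz=2\Rm(w)$. Proposition~\ref{prop:linear}, applied to $\wt g(s+\cdot)$, gives $|z|\le C\delta a$.
\end{proof}

\section{Weak stability of almost WPIC Ricci flow}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta\le\delta_0$ so small that $C\delta\le\frac12$ in Proposition~\ref{prop:nonlinear}. Set $\Lambda=2\Lambda_0$, where we may assume $\Lambda_0\ge1$, and $\bar\e_0=\delta/(2\Lambda)$.

\emph{Lipschitz dependence.} Consider two solutions within $\delta$ of $\wt g$, with initial data $g_0$ and $\hat g_0$. Let $s\downarrow0$ in Proposition~\ref{prop:nonlinear} and apply Lemma~\ref{lma:trace}. This gives
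\[
a\le\Lambda_0\|g_0-\hat g_0\|_{L^\infty}+\tfrac12a,
\]
which is \eqref{eqn:Lip}.

\emph{Existence.} Put $h_0=g_0-\wt g_0$. By cutting off and mollifying, choose smooth compactly supported tensors $h_{i,0}$ with $\|h_{i,0}\|_{L^\infty}\le\|h_0\|_{L^\infty}+1/i$. We arrange that $h_{i,0}\to h_0$ in $L^2_{\loc}$, and locally uniformly on open sets where $h_0$ is continuous. Choose $s_i\downarrow0$ such that $|h_{i,0}|_{\wt g(s_i)}\le\|h_0\|_{L^\infty}+2/i$.

The background $\wt g_i=\wt g(s_i+\cdot)$ has bounded curvature and bounded derivatives of curvature. So \eqref{eqn:RDF} with respect to $\wt g_i$ has a short-time solution $g_i=\wt g_i+h_i$ with $h_i(0)=h_{i,0}$ and with bounded derivatives \cite{Shi,Simon2002}. By \eqref{eqn:interior}, it can be continued as long as $|h_i|\le\delta$. On any such interval, the previous step gives, for large $i$,
\[
|h_i|\le\Lambda(\|h_0\|_{L^\infty}+2/i)<\delta.
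\]
Hence $g_i$ exists on $[0,T-s_i]$. By \eqref{eqn:interior}, a subsequence converges to a smooth solution $g=\wt g+h$ on $M\times(0,T)$, which extends smoothly to time $T$. It satisfies (a), and is therefore complete.

\emph{Initial data.} We argue as in \cite{Simon2002,CLL}. Let $\Omega\Subset M$ be open, and let $\bar h$ be a smooth, time-independent tensor with $|\bar h|_{\wt g_0}\le\bar\e_0$. For small $t$ and large $i$, the tensor $\beta=h_i-\bar h$ satisfies $|\beta|\le3\delta$ on $\Omega$. By \eqref{eqn:h},
\[
(\partial_t-g_i^{jk}\nabla_j\nabla_k)|\beta|^2\le-|\nabla\beta|^2+L\qquad\text{on }\Omega.
\]
Here the derivatives are those of $\wt g_i$, and $L$ is independent of $i$. Multiply by $\varphi^2$, where $\varphi\in C_c^\infty(\Omega)$, and integrate by parts. The gradient terms are absorbed because $\delta$ is small. Letting $i\to\infty$, we obtain
\[
\int_M\varphi^2|h(t)-\bar h|^2\le\int_M\varphi^2|h_0-\bar h|^2+L't.
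\]
Since $\bar h$ can approximate $h_0$ in $L^2(\Omega)$, we get $h(t)\to h_0$ in $L^2_{\loc}$. As $h$ is bounded, it converges in $L^p_{\loc}$ for all $p<\infty$.

Now suppose that $h_0$ is continuous near $\overline\Omega$, and take $\bar h$ uniformly close to $h_0$ there. Let $\chi\ge0$ be smooth, zero on a given compact subset of $\Omega$, and equal to $1$ near $\partial\Omega$. The maximum principle for $|\beta|^2-\chi-L''t$, with $L''$ large, gives (b).

Finally, suppose only that $\kappa T\le1$. Cover $[0,T]$ by at most $C(n,\alpha)$ overlapping intervals of length at most $\wt T/\kappa$, and apply the result to the shifted flows in turn. The solutions agree on the overlaps by \eqref{eqn:Lip}. This replaces $\Lambda$ by a power of itself, and decreases $\bar\e_0$ accordingly.
\end{proof}

\begin{rem}\label{rem:sharp}
On $\mathbb S^n$, let $\wt g(t)=(1-2(n-1)t)\wt g_0$, with $\wt g_0$ the unit round metric. Choose $T$ such that $T|\Rm(\wt g(T))|=\alpha$. Then \eqref{eqn:hyp} holds with $\kappa=0$. The metric $\wt g(t)+\e\wt g_0$ solves \eqref{eqn:RDF}. Between times $0$ and $T$, its distance from $\wt g(t)$ grows by the factor
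\[
(1-2(n-1)T)^{-1}=1+c_n\alpha,\qquad c_n>0.
\]
So $\Lambda$ is optimal up to a dimensional constant. We have not tried to optimize $\bar\e_0$.
\end{rem}

\section{Stability and instability of expanding solitons}\label{sec:solitons}

Let $\Ric+\epsilon g=\nabla^2f$ be an expander with bounded curvature. Let $\phi_t$ be the flow of $-(1+2\epsilon t)^{-1}\nabla f$, with $\phi_0=\mathrm{id}$. Then
\[
\wt g(t)=(1+2\epsilon t)\phi_t^*g,\qquad t\ge0,
\]
is a Ricci flow with $|\Rm|\le\alpha t^{-1}$ for some $\alpha$. Write
\[
h(t)=(1+2\epsilon t)\phi_t^*\bar h(\tau),\qquad\tau=(2\epsilon)^{-1}\log(1+2\epsilon t).
\]
This change of variables preserves sup norms. It turns $\mathcal Ph=\phi_t^*u$ into $\partial_\tau\bar h=L_f\bar h+u$.

The operator $L_f$ is self-adjoint on $L^2_f=L^2(e^fd\mathrm{vol})$. For $h_0\in C_c^\infty$, Kato's inequality shows that $e^{\tau L_f}h_0$ is bounded on finite time intervals. So it corresponds to the unique bounded solution of $\mathcal Ph=0$ with $h(0)=h_0$. If $\mu_{h_0}$ is the spectral measure of $h_0$, then
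\begin{equation}\label{eqn:spectral}
\int_\R e^{\lambda\tau}d\mu_{h_0}(\lambda)=\langle e^{\tau L_f}h_0,h_0\rangle_{L^2_f}\le\|h(t)\|_{L^\infty}\int_M|h_0|e^f.
\end{equation}

\subsection{Stability of WPIC expanders}

\begin{proof}[Proof of Corollary~\ref{cor:expander}]
Proposition~\ref{prop:linear} applies with $\kappa=0$ and any $T$. So \eqref{eqn:spectral} is bounded in $\tau$ for every $h_0\in C_c^\infty$. It follows that $L_f\le0$.

Next, let $u$ be smooth and compactly supported in $\{\Rm\ne0\}$, so that $|u|\le b|\Rm|$ for some $b$. Applied with this source, Proposition~\ref{prop:linear} shows that
\[
\int_0^\tau\langle e^{rL_f}u,u\rangle_{L^2_f}\,dr
\]
is bounded in $\tau$. Hence $u$ is orthogonal to $\ker L_f$.

Every $h\in\ker L_f$ therefore vanishes where $\Rm\ne0$. So $(\Delta+\nabla_{\nabla f})h=0$, and $h$ is parallel. The inequality
\[
\int_M(\scal+n\epsilon)\varphi^2e^f\le\int_M|\nabla\varphi|^2e^f
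\]
of \cite{MW}, applied to $\varphi=|h|$, gives $h=0$. For asymptotically conical expanders the spectrum is discrete, see \cite[Section 2.2]{DOS}. Strict stability follows.
\end{proof}

\subsection{An unstable expander with positive scalar curvature}

Solitons on $\R^2\times\mathbb S^2$ of the form
\[
g=dr^2+a(r)^2d\vartheta^2+b(r)^2g_{\mathbb S^2}
\]
were studied in \cite{Ivey,BDGW,Rajan}. We find our example among those close to the Riemannian Schwarzschild metric. The instability of that metric is due to Gross--Perry--Yaffe \cite{GPY}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $X=a'/a$, $Y=b'/b$, $H=X+2Y$ and $V=ab^2e^f$. For $\epsilon,\beta\ge0$, there is a smooth local solution of $\Ric+\epsilon g=\nabla^2f$ with
\[
a(0)=b'(0)=f(0)=f'(0)=0,\qquad a'(0)=b(0)=1,\qquad f''(0)=\beta,
\]
see \cite{Buzano}. It satisfies
\begin{equation}\label{eqn:sol}
(VX)'=\epsilon V,\qquad(VY)'=(\epsilon+b^{-2})V,\qquad(Vf')'=2(\epsilon f+\beta)V.
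\end{equation}
In particular, $X,Y>0$ for $r>0$. Integrating \eqref{eqn:sol} from $r=0$ gives a Volterra system, which is solved by contraction. So the solution depends continuously on $(\epsilon,\beta)$ on compact intervals.

Let $\Theta=\Ric(\partial_r,\partial_r)=f''-\epsilon$. The other Ricci eigenvalues are $Xf'-\epsilon$ and, twice, $Yf'-\epsilon$. We record the identities
\begin{gather}
\scal=\Theta+Hf'-3\epsilon=2\Theta+2(b^{-2}-Y^2-2XY),\qquad\scal'=-2f'\Theta,\label{eqn:scal}\\
\Theta'=-(H+f')\Theta+(X^2+2Y^2)f'-\epsilon H,\label{eqn:Theta}\\
b''=-(X+Y+f')b'+b^{-1}+\epsilon b.\label{eqn:b}
\end{gather}
Here \eqref{eqn:scal} consists of the trace, the Gauss equation and the contracted Bianchi identity. Equation \eqref{eqn:Theta} follows by differentiating the first identity and using $H'=-\Theta-X^2-2Y^2$. Equation \eqref{eqn:b} is part of \eqref{eqn:sol}.

\emph{Step 1: instability.} For $\epsilon=\beta=0$ we get the Schwarzschild metric, with $b'^2=1-b^{-1}$ and $a=2b'$. Consider $h=\varphi(b)(g-2b^2g_{\mathbb S^2})$. Then
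\[
\Rm(h)=2b^{-3}h,\qquad|\nabla h|^2=4(\partial_r\varphi)^2+16Y^2\varphi^2.
\]
For $\varphi=b^{-2}$, the integral $\int_M(|\nabla h|^2-2\langle\Rm(h),h\rangle)$ is a positive multiple of
\[
\int_1^\infty\big(8b^{-4}(1-b^{-1})-4b^{-5}\big)\,db=-\tfrac13.
\]
Cut off $\varphi$ far out. By continuity, for all small $(\epsilon,\beta)$ there is $h_0\in C_c^\infty$ with $\langle L_fh_0,h_0\rangle_{L^2_f}>0$. Fix a small $\beta>0$.

\emph{Step 2: the steady soliton.} Let $\epsilon=0$. By \eqref{eqn:Theta}, $\Theta=f''$ stays positive, so $f'>0$ and $\scal>0$. Since $\scal+f'^2$ is constant, $f'$ is bounded. By \eqref{eqn:sol}, $X$ and $Y$ are bounded away from $r=0$. So the solution exists for all $r$.

If $b$ were bounded, then $Y'=-(H+f')Y+b^{-2}$ would keep $Y$ bounded away from zero for large $r$, which is absurd. Thus $b\to\infty$, and \eqref{eqn:b} gives $b'\to0$. Also $(V(Y-X))'=ae^f$ is positive and increasing. Hence there is $r_0$ such that
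\begin{equation}\label{eqn:open}
\Theta>0,\qquad X<Y,\qquad b'<\tfrac12,\qquad b^{-1}+\epsilon b<\tfrac12f'\qquad\text{at }r_0.
\end{equation}

\emph{Step 3: the expander.} For small $\epsilon>0$, \eqref{eqn:open} still holds and $\scal>0$ on $[0,r_0]$. By \eqref{eqn:sol}, $X<Y$ persists for $r\ge r_0$. Let $[r_0,r_1)$ be the maximal interval on which $\Theta>0$ and $b'<\frac12$. There, \eqref{eqn:scal} gives
\[
\scal\ge2\Theta+\tfrac12b^{-2}>0,\qquad\scal'<0.
\]
So $X$, $Y$ and $f''$ are bounded, and the solution does not break down at $r_1$.

Suppose that $r_1<\infty$. On $[r_0,r_1]$ we have
\[
f'\ge f'(r_0)+\epsilon(r-r_0),\qquad b\le b(r_0)+\tfrac12(r-r_0).
\]
If $b'(r_1)=\frac12$, then \eqref{eqn:b} and \eqref{eqn:open} give $b''(r_1)<0$, a contradiction. If $\Theta(r_1)=0$, then \eqref{eqn:Theta} and $X^2+2Y^2\ge H^2/3$ give $\Theta'(r_1)\ge\frac13H\scal>0$, again a contradiction. Hence $r_1=\infty$, and the expander is complete with $\scal>0$.

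For $r\ge r_0$, the Ricci eigenvalues are at least $-\epsilon$ and have bounded sum, so they are bounded. The sectional curvatures $-XY$ and $b^{-2}-Y^2$ are bounded as well. Together these determine the curvature tensor. Finally, $a$ and $b$ increase and have bounded logarithmic derivatives for $r\ge r_0$. So the volumes of unit balls, and hence the injectivity radius, are bounded from below.

\emph{Step 4: failure of weak stability.} For some $\alpha$, the associated flow $\wt g(t)$ has $\scal>0$, $|\Rm|\le\alpha t^{-1}$ and $\inj\ge\sqrt{t/\alpha}$ for all $t>0$. These conditions are scale invariant. So if Theorem~\ref{thm:main}(a) held for $\Cscal$, it would apply to $\wt g$ on every interval $[0,T]$, with a fixed $\Lambda$.

For small $s>0$, let $\wt g+h_s$ be the resulting solution with initial data $g+sh_0$. Then $|h_s|\le\Lambda s\|h_0\|_{L^\infty}$. By \eqref{eqn:h} and the local energy estimate, $\nabla h_s=O(s)$ in $L^2_{\loc}(M\times[0,T])$. So along a sequence $s\to0$, the tensors $h_s/s$ converge weakly to the bounded solution $h$ of $\mathcal Ph=0$ with $h(0)=h_0$. Thus $|h|\le\Lambda\|h_0\|_{L^\infty}$ for all time. By Step 1, however, $\mu_{h_0}$ charges $(0,\infty)$. This contradicts \eqref{eqn:spectral}.

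For $n>4$, the same argument applies to the product with $\R^{n-4}$, with $h_0$ pulled back from the first factor.
\end{proof}

\end{document}
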